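\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

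\title{The robust $\alpha$-stable central limit theorem under sublinear expectation: a necessary and sufficient condition, and the Banach spaces in which it holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Jiang and Liang proved a robust $\alpha$-stable central limit theorem in $\R^d$, for $\alpha\in(0,1]$, under a moment condition on the normalized sums and a consistency condition on one summand. We show that the moment condition can be deleted, and we find all separable Banach spaces $B$ in which the resulting theorem is true. Let $\alpha\in(0,2)$ and let $b_n$ be regularly varying with index $1/\alpha$. In every $B$, a consistency condition is necessary for the convergence of $b_n^{-1}\sum_{i=1}^nZ_i$. It is sufficient if and only if $B$ has martingale type $p$ for some $p>\alpha$. This admits every space when $\alpha<1$, and exactly the superreflexive spaces when $\alpha=1$. No symmetry, tightness or nondegeneracy is assumed. The limit is described by a fully nonlinear nonlocal equation, and the error bound does not involve the dimension. In all remaining spaces, every sequence consistent with the jump uncertainty set of Jiang and Liang has stochastically unbounded normalized sums.

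\medskip
\textbf{MSC-classification}. 60F05, 60G52, 60G65, 60B12, 46B09

\section{Introduction}

Stable laws describe sums of many independent terms with heavy tails. When the law of each term is uncertain, such sums can be studied in Peng's theory of sublinear expectation \cite{Peng}. The first $\alpha$-stable limit theorem in this theory is due to Bayraktar and Munk \cite{BM}, for real variables and $\alpha\in(1,2)$. Hu, Jiang, Liang and Peng \cite{HJLP} extended it to $\R^d$ and combined it with Peng's central limit theorem. The limits are nonlinear L\'evy processes in the sense of \cite{HP,NN}.

The range $\alpha\in(0,1]$ was reached by Jiang and Liang \cite{JL}. For sums $S_n=Z_1+\dots+Z_n$ of i.i.d.\ variables in $\R^d$ they obtained
\[
\lim_{n\to\infty}\Eh[\phi(n^{-1/\alpha}S_n)]=\Et[\phi(\tilde\zeta_1)],
\]
where $\tilde\zeta$ is a nonlinear symmetric $\alpha$-stable process with a particular jump uncertainty set $\cL$. Their hypotheses are a uniform bound (A1) on a $\delta$-moment of $n^{-1/\alpha}S_n$ and a consistency condition (A2) on $Z_1$. Jiang \cite{J} derived error estimates under these two conditions, and rates for related theorems appear in \cite{BJKL,HJL,JHL}. All these results are finite-dimensional.

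Under a linear expectation much more is known. Domains of attraction are described by necessary and sufficient tail conditions. By the work of Araujo and Gin\'e \cite{AG} and of Marcus and Woyczy\'nski \cite{MW}, the Banach spaces in which such conditions suffice are those of stable type $\alpha$. These are the spaces with Rademacher type $p$ for some $p>\alpha$; see \cite[Chapter 9]{LT}.

This paper gives the robust counterpart of that theory for all $\alpha\in(0,2)$. We use a single condition (C), which asks that $n\Eh[f(Z_1/b_n)]$ converge for bounded Lipschitz functions $f$ that are linear near the origin. In $\R^d$ it follows from (A2). We prove that the limit theorem implies (C) in every separable Banach space $B$, and that
\[
\text{(C) implies the limit theorem in }B
\quad\Longleftrightarrow\quad
B\text{ has \emph{martingale} type }p\text{ for some }p>\alpha .
\]
In particular, (A1) is superfluous in \cite{JL}. For the uncertainty set $\cL$ there is a dichotomy: depending only on $B$, either every consistent sequence obeys the limit theorem or none does. The geometric condition is strictly stronger than the classical one. In James's nonreflexive space of type $2$ \cite{James}, the classical theorem holds for every $\alpha$, while the robust one fails for every $\alpha\in[1,2)$.

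Two difficulties arise. First, the proof in \cite{JL} rests on compactness, and the estimates in \cite{J} rest on mollification. Neither tool is available here, since $\cL$ is not tight in infinite dimensions. We compare two discrete approximations directly by doubling the variables, and find that they form a Cauchy sequence. Second, the converse must cover the critical spaces, whose best martingale type is exactly $\alpha$. There the divergence appears only when many scales act together. We combine the scales by means of a convex function built from the sums.

Several classical ideas are used: continuous dependence estimates for viscosity solutions (cf.\ \cite{JK}), the nonlinear form of Chernoff's $\sqrt n$-lemma \cite{BrP,MO}, the inequality of Hoffmann-J\o rgensen \cite{HJ}, and Pisier's submultiplicativity argument \cite{Pisier}.

Section 2 fixes the framework and quotes the geometric facts that we need. Section 3 states the results and gives an example. The limit theorem is proved in Section 4 and its sharpness in Section 5. Two auxiliary lemmas are placed in the Appendix.

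\section{Preliminaries on sublinear expectation and martingale type}

Throughout, $B\neq\{0\}$ is a separable real Banach space with dual $B^*$, and $B_r=\{\|x\|\le r\}$. Let $C_{b,Lip}(B)$ be the space of bounded Lipschitz functions, with $\|f\|_{BL}=\max(\|f\|_\infty,\mathrm{Lip}\,f)$ and unit ball $\cU$. We often use
\[
\kappa(x)=\|x\|\wedge1,\qquad \psi_t(x)=(\|x\|/t-1)^+\wedge1,\qquad \rho(x)=x/(1\vee\|x\|).
\]
Thus $\psi_t$ vanishes on $B_t$ and equals $1$ when $\|x\|\ge2t$, and $\rho$ is $2$-Lipschitz.

We follow the framework of \cite[Section 2]{JL}. A sublinear expectation $\Eh$ on a space $\mathcal H$ of functions is monotone, constant preserving, subadditive and positively homogeneous. A $B$-valued random variable is a map $Y$ with $\phi(Y)\in\mathcal H$ for all $\phi\in C_{b,Lip}(B)$. Its distribution is the functional $\phi\mapsto\Eh[\phi(Y)]$, of which we require no countable additivity. For $g\ge0$ and $t>0$ set
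\[
\Eh[g(Y)]=\sup_{\phi\le g}\Eh[\phi(Y)],\qquad
\V(\|Y\|>t)=\inf_{\phi\ge\one_{\{\|x\|>t\}}}\Eh[\phi(Y)],
\]
where $\phi$ runs over $C_{b,Lip}(B)$.

A sequence $\{Z_i\}$ is i.i.d.\ if its terms have the same distribution and
\[
\Eh[\phi(Z_1,\dots,Z_{i+1})]=\Eh\big[\Eh[\phi(z,Z_{i+1})]_{z=(Z_1,\dots,Z_i)}\big],\qquad \phi\in C_{b,Lip}(B^{i+1}).
\]
The product construction of \cite{Peng} gives such a sequence for any prescribed distribution. A nonlinear L\'evy process is a c\`adl\`ag process that starts at $0$ and has stationary increments, each independent of the past in this sense.

\begin{definition}
A sequence $\{Y_n\}$ is \emph{stochastically bounded} if $\sup_n\Eh[\kappa(Y_n/R)]\to0$ as $R\to\infty$. It is \emph{tight} if for each $\varepsilon>0$ there is a compact set $H$ with $\sup_n\Eh[\mathrm{dist}(Y_n,H)\wedge1]\le\varepsilon$.
\end{definition}

The letter $E$ denotes a classical expectation. All martingales below are $B$-valued, start at $0$ and live on finite probability spaces, and $d_k=M_k-M_{k-1}$. The space $B$ has \emph{martingale type} $p\in[1,2]$ if $E\|M_N\|^p\le C\sum_kE\|d_k\|^p$ for all martingales. It has \emph{Rademacher type} $p$ if this holds when $d_k=\varepsilon_kx_k$, with independent symmetric signs $\varepsilon_k$ and fixed $x_k\in B$. Every space has martingale type $1$. Hilbert spaces and finite-dimensional spaces have martingale type $2$.

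\begin{theorem}\label{geometry}
\begin{description}
\item[(i)] \emph{(Pisier \cite{Pisier})} If $B$ has martingale type $p$, then for some equivalent norm and some $D<\infty$,
\begin{equation}\label{smooth}
\|x+z\|^p+\|x-z\|^p-2\|x\|^p\le D\|z\|^p,\qquad x,z\in B.
\end{equation}
The space $B$ has martingale type $p$ for some $p>1$ if and only if it is superreflexive.
\item[(ii)] \emph{(Pisier \cite[Section 3]{Pisier})} Let $r\in(1,2]$. If $\|M_N\|_{L^2}\le CN^{1/r}\max_k\|d_k\|_{L^\infty}$ for all $N$ and all martingales, then $B$ has martingale type $p$ for every $p\in[1,r)$.
\item[(iii)] \emph{(Maurey and Pisier \cite{MP}; see \cite[Chapter 9]{LT})} Let $\alpha\in[1,2)$. If $B$ has no Rademacher type $p>\alpha$, then for each $N$ there are $x_1,\dots,x_N\in B_1$ with $\|\sum c_ix_i\|\ge\frac12(\sum|c_i|^\alpha)^{1/\alpha}$ for all $c\in\R^N$.
\end{description}
\end{theorem}

Inequality (\ref{smooth}) holds with $D=2$ for any norm when $p=1$, and for a Hilbert norm when $p=2$. Let $q_x$ be a subgradient of $\|\cdot\|^p$ at $x$. The subgradient inequality at $-z$ and (\ref{smooth}) give
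\begin{equation}\label{taylor}
\|x+z\|^p-\|x\|^p\le\ip{q_x}{z}+D\|z\|^p,\qquad \|q_x\|\le p\|x\|^{p-1}.
\end{equation}

\section{Main results}

Fix $\alpha\in(0,2)$ and a sequence $b_n>0$ that is regularly varying with index $1/\alpha$. Let $\{Z_i\}$ be i.i.d.\ in $B$, and put
\[
S_n=\sum_{i=1}^nZ_i,\qquad G_nf=n\Eh[f(Z_1/b_n)].
\]
For $r\in(0,1]$, let $\cD_r$ be the set of $f\in\cU$ that agree on $B_r$ with an element of $B^*$. We consider three properties.

\begin{description}
\item[(C)] (Consistency) For every $r\in(0,1]$, $G_nf$ converges to a finite limit $Gf$, uniformly in $f\in\cD_r$.
\item[(CLT)] The sequence $\{S_n/b_n\}$ is stochastically bounded, and $\Eh[\phi(S_n/b_n)]$ converges uniformly in $\phi\in\cU$.
\item[(A1)] $\sup_n\Eh[\|S_n/b_n\|^\delta]<\infty$ for some $\delta\in(0,\alpha)$.
\end{description}

Clearly (A1) implies stochastic boundedness. In finite dimensions, the uniformity in (CLT) follows from pointwise convergence by the Arzel\`a--Ascoli theorem. There (CLT) just says that the sums are tight and converge in distribution.

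For $p\in[1,2]$, let $\|f\|_p$ be the least $A$ for which there is $q\in B^*$ with
\[
\|f\|_{BL}\le A,\qquad\|q\|\le A,\qquad|f(z)-\ip qz|\le A\|z\|^p\quad(z\in B).
\]
Let $\cT_p=\{f:\|f\|_p<\infty\}$, and note that $\|f\|_p\le2/r$ on $\cD_r$. If (C) holds and $p>\alpha$, Lemma \ref{extension} shows that $Gf=\lim_nG_nf$ exists on $\cT_p$, and that
\begin{equation}\label{Keta}
K:=\sup_n\sup_{\|f\|_p\le1}|G_nf|<\infty,\qquad \eta_n:=\sup_{\|f\|_p\le1}|G_nf-Gf|\to0.
\end{equation}

\subsection{Discussion on the consistency condition (C)}

Fix $0<\underline\Lambda<\overline\Lambda$. The set $\cL$ of \cite{JL} consists of the L\'evy measures with polar form $\mu(d\theta)\,s^{-1-\alpha}ds$, where $\mu$ is a symmetric measure on the unit sphere with total mass in $(\underline\Lambda,\overline\Lambda)$. This makes sense in any $B$, and the associated generator is
\begin{equation}\label{GL}
G_{\cL}f=\sup_\mu\int\mu(d\theta)\int_0^\infty\frac{f(s\theta)+f(-s\theta)}2\,\frac{ds}{s^{1+\alpha}}.
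\end{equation}
Condition (A2) of \cite{JL} concerns $B=\R^d$ and $b_n=n^{1/\alpha}$. It requires, for $\varphi\in C_b^3(\R^d)$, that
\[
s^{-1}\Eh[\varphi(x+s^{1/\alpha}Z_1)-\varphi(x)]\to G_\cL\big(\varphi(x+\cdot)-\varphi(x)\big)\quad\text{as }s\to0,\text{ uniformly in }x.
\]

\begin{proposition}\label{A2}
Condition (A2) implies (C) with $G=G_\cL$.
\end{proposition}

\begin{proof}
By (A2), $G_nf\to G_\cL f$ for $f\in C_b^3$ with $f(0)=0$. A smooth cutoff function shows that $n\V(\|Z_1\|>b_n)$ is bounded. Fix $\delta\in(0,\alpha)$ and put $g(z)=\|z\|^2\wedge\|z\|^\delta$. Then $G_\cL g<\infty$, and $\sup_nG_ng<\infty$ by Lemma \ref{potter}.

Let $f_n\in\cD_r$ have linear parts $q_n$. Every subsequence has a further subsequence along which $q_n\to q$ and $f_n\to f\in\cD_r$ locally uniformly. Let $f^\varepsilon$ be the mollification of $f$ by an even kernel of radius $\varepsilon<r/2$. Then $f^\varepsilon=f$ on $B_{r/2}$ and $|f^\varepsilon-f|\le\varepsilon$. Let $e:\R^d\to\R^d$ be smooth, compactly supported and equal to the identity on $B_1$. Since $g\to\infty$ at infinity,
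\[
|f_n-f^\varepsilon-\ip{q_n-q}{e}|\le(C_r\varepsilon+o(1))\,g.
\]
The numbers $G_n(\pm e_i)$ are bounded, and $G_nf^\varepsilon\to G_\cL f^\varepsilon$. Sublinearity now gives $\limsup|G_nf_n-G_\cL f_n|\le C\varepsilon$ along the subsequence. Let $\varepsilon\to0$.
\end{proof}

\subsection{Robust $\alpha$-stable central limit theorem}

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$.
\begin{description}
\item[(i)] In every $B$, (CLT) implies (C), and it implies (A1) for every $\delta\in(0,\alpha)$. The limit is the distribution of $\tilde\zeta_1$, where $(\tilde\zeta_t)_{t\in[0,1]}$ is a nonlinear L\'evy process with $\tilde\zeta_t\overset d=t^{1/\alpha}\tilde\zeta_1$. For every $p\in[1,2]$ with $p>\alpha$,
\begin{equation}\label{LK}
Gf=\lim_{t\downarrow0}t^{-1}\Et[f(\tilde\zeta_t)],\qquad f\in\cT_p.
\end{equation}
\item[(ii)] If $B$ has martingale type $p>\alpha$, then (C) and (CLT) are equivalent. When they hold and $\phi\in C_{b,Lip}(B)$, the function $u(t,x)=\Et[\phi(x+\tilde\zeta_t)]$ is the unique viscosity solution (Definition \ref{visc}) of
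\begin{equation}\label{PIDE}
\partial_tu(t,x)-G\big(u(t,x+\cdot)-u(t,x)\big)=0,\qquad u(0,\cdot)=\phi.
\end{equation}
If $G$ is invariant under $f\mapsto f(-\,\cdot)$, then $\tilde\zeta_t\overset d=-\tilde\zeta_t$. If the norm satisfies (\ref{smooth}), then
\begin{equation}\label{rate}
\sup_{t\in[0,1]}\sup_{\phi\in\cU}\big|\Eh[\phi(S_{\lfloor nt\rfloor}/b_n)]-\Et[\phi(\tilde\zeta_t)]\big|\le C_D\big(\eta_n+Kn^{-1/2}\big)^{1/p},
\end{equation}
where $C_D$ depends only on $D$.
\item[(iii)] In every $B$, (C) implies (CLT) provided that $\{S_n/b_n\}$ is tight.
\end{description}
\end{theorem}

The hypothesis on $B$ in (ii) cannot be weakened. This remains so if one assumes (A1) and tightness of $Z_1$.

\begin{theorem}\label{sharp}
Suppose that $B$ has no martingale type $p>\alpha$, so that $\alpha\in[1,2)$.
\begin{description}
\item[(i)] Whenever (C) holds with $G=G_\cL$, the sequence $\{S_n/b_n\}$ is not stochastically bounded.
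\item[(ii)] There is a tight set $\cP$ of centered, finitely supported probability measures on $B$ with the following property. If $\Eh[\phi(Z_1)]=\sup_{P\in\cP}\int\phi\,dP$ and $b_n=n^{1/\alpha}$, then (A1) holds and (C) holds with $G=0$, but $\Eh[\kappa(S_n/b_n)]$ does not converge.
\end{description}
\end{theorem}

The two theorems and Proposition \ref{A2} have the following immediate consequence.

\begin{corollary}\label{cor}
For any sequence satisfying (C) with $G=G_\cL$,
\[
\text{\rm(CLT)}\iff\text{\rm(A1)}\iff B\text{ has martingale type }p\text{ for some }p>\alpha.
\]
In particular, (A2) implies (A1) in $\R^d$, and the main theorem of \cite{JL} holds under (A2) alone.
\end{corollary}

For $\alpha=1$ the condition on $B$ is superreflexivity. For $L^q[0,1]$ with $1\le q<\infty$ it reads $\alpha<q$, and for $C[0,1]$ it reads $\alpha<1$.

\subsection{An example}

For $k\in(\underline\Lambda,\overline\Lambda)$, let $W_k$ have the Pareto density $\frac k2|s|^{-1-\alpha}$ on $|s|\ge(k/\alpha)^{1/\alpha}$. In any $B$, put
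\[
\Eh[\phi(Z_1)]=\sup_{k}\sup_{\|\theta\|=1}E[\phi(W_k\theta)],\qquad b_n=n^{1/\alpha}.
\]
A change of variables gives
\[
G_nf=\sup_{k,\theta}\frac k2\int_{(k/\alpha n)^{1/\alpha}}^\infty\big(f(s\theta)+f(-s\theta)\big)\frac{ds}{s^{1+\alpha}}.
\]
Hence $G_n=G_\cL$ on $\cD_r$ for large $n$, so Corollary \ref{cor} is not vacuous in any space. Moreover $K\le C$ and $\eta_n\le Cn^{1-p/\alpha}$, where $C$ depends only on $\alpha$, $p$ and $\overline\Lambda$. For $\alpha<1$ the error in (\ref{rate}) is therefore $O(n^{1-1/\alpha}+n^{-1/2})$, uniformly over all Banach spaces. For $\alpha<2$ it is $O(n^{1/2-1/\alpha}+n^{-1/4})$ in Euclidean $\R^d$, uniformly in $d$. We do not claim that these exponents are optimal.

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

Set $T_n\phi(x)=\Eh[\phi(x+Z_1/b_n)]$. This operator is monotone and sublinear, maps $\cU$ into itself, and is nonexpansive for $\|\cdot\|_\infty$. By independence, $T_n^k\phi(x)=\Eh[\phi(x+S_k/b_n)]$. The proof has four steps.

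\textbf{(i)} Section \ref{sec:conv} derives (CLT) from (C), by showing that the solutions of $\partial_tu=n(T_nu-u)$ form a Cauchy sequence.

\textbf{(ii)} Section \ref{sec:mom} obtains moment bounds from stochastic boundedness in an arbitrary space.

\textbf{(iii)} Section \ref{sec:LK} constructs the limiting process and proves (\ref{LK}) and the necessity of (C).

\textbf{(iv)} Section \ref{sec:PIDE} treats equation (\ref{PIDE}).

\subsection{The convergence of the normalized sums}\label{sec:conv}

Let $p\in[1,2]$ and $\alpha<\gamma<p$. Let $\|f\|_p\le1$, with linear part $q$. For $r\le1/2$ put $f_r=f-(f-\ip q\cdot)(1-\psi_r)$. The function $f-\ip q\cdot$ is $2$-Lipschitz and vanishes at $0$, so
\begin{equation}\label{trunc}
f_r\in7\cD_r,\qquad|f-f_r|\le(2r)^{p-\gamma}\kappa^\gamma.
\end{equation}

\begin{lemma}\label{extension}
In every $B$, (C) implies $\sup_nn\V(\|Z_1\|>b_n)<\infty$ and (\ref{Keta}).
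\end{lemma}

\begin{proof}
Each $G_n$ is bounded on $\cD_r$, so by (C) they are uniformly bounded there. The tail bound follows, since $\psi_{1/2}\in2\cD_{1/2}$. Lemma \ref{potter} and (\ref{trunc}) then give $|G_nf-G_nf_r|\le Cr^{p-\gamma}$, uniformly in $n$ and in $\|f\|_p\le1$. Hence $G_n$ is uniformly bounded and uniformly Cauchy on that ball.
\end{proof}

Assume now that (C) holds and that $B$ has martingale type $p>\alpha$. Properties (C) and (CLT) and the space $\cT_p$ do not change under an equivalent norm, so we may assume (\ref{smooth}). For every $x$ there is $f_x$ with
\begin{equation}\label{onestep}
\kappa^p(x+z)-\kappa^p(x)\le f_x(z)\quad(z\in B),\qquad\|f_x\|_p\le C_D.
\end{equation}
Indeed, take $f_x=0$ if $\|x\|\ge1$, and $f_x=\ip{q_x}\rho+(D+3)\kappa^p$ otherwise. In the second case the inequality follows from (\ref{taylor}) for $\|z\|\le1$, and from $f_x(z)\ge1$ for $\|z\|>1$. Thus $T_n\kappa^p\le\kappa^p+C_DK/n$, and
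\begin{equation}\label{pmoment}
\Eh[\kappa^p(S_k/b_n)]\le C_DKk/n\qquad\text{for all }k,n.
\end{equation}
Lemma \ref{potter}, applied to $Y=S_n$, now gives (A1) and hence stochastic boundedness.

The next lemma takes the place of mollification. It is an elementary one-point version of the idea behind Ilmanen's insertion lemma \cite{Ilmanen}.

\begin{lemma}\label{insert}
Let $U,W:B\to\R$ vanish at $0$, and let $\|U\|_{BL}\le A$, $\|q\|\le A$ and $e\ge0$. Suppose that
\[
U(z)-W(z')\le e+\ip q{z-z'}+A\|z-z'\|^p,\qquad z,z'\in B.
\]
Then there is $f$ with $\|f\|_p\le5A$ and $U-e\le f\le W+e$.
\end{lemma}

\begin{proof}
Put $Q_\pm(z)=\ip qz\pm2A\|z\|^p$ and $f=(U\vee Q_-)\wedge Q_+$. The choices $z'=z$, $z'=0$ and $z=0$ give $U\le W+e$, $U\le Q_++e$ and $Q_-\le W+e$. Hence $U-e\le f\le W+e$. We have $Q_-\le f\le Q_+$ everywhere and $f(z)=U(z)$ for $\|z\|\ge1$. On $B_1$ the functions $Q_\pm$ are bounded by $3A$ and are $5A$-Lipschitz. This proves the norm bound.
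\end{proof}

Fix $\phi\in\cU$. The set $\cU$ is convex and complete for $\|\cdot\|_\infty$. Picard iteration therefore gives a unique continuous $u_n:[0,1]\to\cU$ with
\begin{equation}\label{duhamel}
u_n(t)=e^{-nt}\phi+n\int_0^te^{-n(t-s)}T_nu_n(s)\,ds.
\end{equation}
It satisfies $\partial_tu_n(t,x)=G_n(u_n(t,x+\cdot)-u_n(t,x))$. It is convenient to put $G_0=0$ and $u_0\equiv\phi$.

\begin{proposition}\label{stability}
Let $n,m\ge0$ and $\eta=\sup_{\|f\|_p\le1}|G_nf-G_mf|$. For $\varepsilon\in(0,1]$ and $t\in[0,1]$,
\[
\|u_n(t)-u_m(t)\|_\infty\le\varepsilon+C_D\,\varepsilon^{1-p}\eta\,t.
\]
\end{proposition}

\begin{proof}
Put $\lambda=\varepsilon^{1-p}\ge1$ and
\[
\Phi(t,x,y)=u_n(t,x)-u_m(t,y)-\lambda\|x-y\|^p,\qquad w(t)=\sup_{x,y}\Phi(t,x,y).
\]
The function $w$ is continuous and $w\ge-2$. Also $w(0)\le\varepsilon$, because $s\le\varepsilon+\lambda s^p$ for $s\ge0$. The supremum need not be attained, so we work at an arbitrary point $(t,x,y)$. Set
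\[
e=w(t)-\Phi(t,x,y),\quad U=u_n(t,x+\cdot)-u_n(t,x),\quad W=u_m(t,y+\cdot)-u_m(t,y).
\]
Then $\partial_t\Phi=G_nU-G_mW$. If $e>1$, this is at most $2(n+m)e$.

If $e\le1$, then $\lambda\|x-y\|^p\le5$, so $q=\lambda q_{x-y}$ has norm at most $10\lambda$. The inequality $\Phi(t,x+z,y+z')\le w(t)$ and (\ref{taylor}) give the hypothesis of Lemma \ref{insert} with $A=(10+D)\lambda$. With $f$ from that lemma,
\[
\partial_t\Phi\le G_nf-G_mf+(n+m)e\le5A\eta+(n+m)e.
\]
So in both cases $\partial_t\Phi\le5A\eta+N(w-\Phi)$, where $N=2(n+m)$. Integrate in $t$ and take the supremum over $(x,y)$. For $v(t)=w(t)-w(0)-5A\eta t$ this yields
\[
v(t)\le N\int_0^te^{-N(t-s)}v(s)\,ds.
\]
Gronwall's lemma gives $v\le0$. Take $x=y$, and then exchange $n$ and $m$.
\end{proof}

\begin{proof}[Proof of (CLT) and (\ref{rate})]
Put $c=C_D\varepsilon^{1-p}K/n$, with $C_D$ large enough. We have $|\phi(x+z)-\phi(x)|\le\varepsilon+2\varepsilon^{1-p}\kappa^p(z)$, so (\ref{pmoment}) gives $\|T_n^k\phi-\phi\|_\infty\le\varepsilon+ck$. Proposition \ref{stability} with $m=0$ gives $\|u_n(t)-\phi\|_\infty\le\varepsilon+cnt$. Following the proof of the nonlinear Chernoff lemma \cite{BrP,MO}, we claim that
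\begin{equation}\label{chernoff}
\|u_n(s/n)-T_n^k\phi\|_\infty\le\varepsilon+c\sqrt{\Gamma_k(s)},\qquad\Gamma_k(s)=(k-s)^2+s,\quad0\le s\le n.
\end{equation}
The case $k=0$ has just been shown. Suppose that the claim holds for $k-1$. By (\ref{duhamel}) and nonexpansiveness, the left side is at most
\[
\varepsilon+c\Big(e^{-s}k+\int_0^se^{-(s-\sigma)}\sqrt{\Gamma_{k-1}(\sigma)}\,d\sigma\Big).
\]
Since $\Gamma_k'+\Gamma_k=\Gamma_{k-1}$ and $\Gamma_k(0)=k^2$, Jensen's inequality bounds the bracket by $\sqrt{\Gamma_k(s)}$. This proves (\ref{chernoff}).

By Proposition \ref{stability} and (\ref{Keta}), $u_n$ converges uniformly to some $u$. Take $s=nt$ and $k=\lfloor nt\rfloor$ in (\ref{chernoff}), and let $m\to\infty$ in Proposition \ref{stability}. We get
\[
\|T_n^{\lfloor nt\rfloor}\phi-u(t)\|_\infty\le2\varepsilon+C_D\varepsilon^{1-p}(\eta_n+Kn^{-1/2}).
\]
The left side is also at most $2$. Optimizing over $\varepsilon\in(0,1]$ proves (CLT). It also proves (\ref{rate}), since the limit is $\Et[\phi(x+\tilde\zeta_t)]$ by the construction in Section \ref{sec:LK}.
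\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $B$ be arbitrary. Tightness implies stochastic boundedness. Given $\varepsilon>0$, take $H$ as in the definition of tightness. There is a linear contraction $\pi:B\to\ell_\infty^m$ with $\|x-y\|\le\|\pi x-\pi y\|+\varepsilon$ on $H$. For $\phi\in\cU$ set $\bar\phi(w)=1\wedge\inf_{y\in H}(\phi(y)+\|w-\pi y\|)$. Then $\|\bar\phi\|_{BL}\le1$ and
\[
|\phi-\bar\phi\circ\pi|\le\varepsilon+2(\mathrm{dist}(\cdot,H)\wedge1).
\]
The sequence $\{\pi Z_i\}$ satisfies (C) in a finite-dimensional space, so it satisfies (CLT). Hence $\Eh[\phi(S_n/b_n)]$ is within $3\varepsilon$ of a sequence that converges uniformly in $\phi\in\cU$.
\end{proof}

\subsection{Moment estimates in an arbitrary space}\label{sec:mom}

In this subsection and the next, $B$ is arbitrary. Regular variation gives $\sup_{k\le n}b_k/b_n<\infty$. Stochastic boundedness therefore implies that, for some $R>0$,
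\begin{equation}\label{small}
\Eh[\kappa(S_k/(Rb_n))]\le1/50\qquad\text{for all }k\le n.
\end{equation}

\begin{lemma}\label{apriori}
Assume (\ref{small}), and let $0<\delta<\alpha<\gamma$. Then
\begin{equation}\label{moment}
\Eh\big[\|S_k/b_n\|^\gamma\wedge\|S_k/b_n\|^\delta\big]\le Ck/n\qquad\text{for all }k,n.
\end{equation}
In particular (A1) holds for every $\delta\in(0,\alpha)$. Moreover $\sup_n\sup_{\|f\|_2\le1}|G_nf|<\infty$.
\end{lemma}

\begin{proof}
We may replace $b_n$ by $Rb_n$ and so take $R=1$.

\emph{Step 1: one summand.} For $k\le n$ let $H_k=T_n^k\kappa$ and $m_k=\inf H_k\le1/50$. By subadditivity of $\kappa$, we have $H_k(x)\ge49/50$ for $\|x\|\ge1$. So the infimum may be taken over $B_1$. For $x\in B_1$ we have $H_k(x+z)\ge m_k+\frac12\psi_2(z)$. Hence $m_{k+1}\ge m_k+\frac12\Eh[\psi_2(Z_1/b_n)]$ for $k<n$. Summing gives $n\V(\|Z_1\|>4b_n)\le1$, so Lemma \ref{potter} applies to $Z_1$.

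\emph{Step 2: an inequality of Hoffmann-J\o rgensen type.} Fix $k$, and put $a(t)=\max_{j\le k}\Eh[\psi_t(S_j)]$ and $T\phi(x)=\Eh[\phi(x+Z_1)]$. Let $t\ge b_k$, so that $a(t)\le1/50$. We claim that, for $j\le k$,
\[
T^j\psi_{7t}\le\tfrac1{49}T^j\psi_t+j\V(\|Z_1\|>t)\qquad\text{on }B_{5t}.
\]
This is clear for $j=0$. If $4t\le\|x\|\le5t$, then $\psi_{7t}(x+\cdot)\le\psi_t$ and $\psi_t(x+\cdot)\ge1-\psi_t$. Hence $T^j\psi_{7t}(x)\le1/50$ and $T^j\psi_t(x)\ge49/50$, and the claim holds at $x$. If $\|x\|<4t$, use the claim for $j-1$ at $x+z$ when $\|z\|\le t$, use the bound $1$ when $\|z\|>t$, and apply $\Eh$. This completes the induction.

At $x=0$ we obtain $a(7t)\le a(t)/49+k\V(\|Z_1\|>t)$. By iteration, for all $t>0$,
\[
a(t)\le49(b_k/t)^2+k\sum_{i\ge1}49^{1-i}\,\V(\|Z_1\|>7^{-i}t).
\]
Take $t=b_n/2$ with $n\ge k$. By Lemma \ref{potter}, used with an exponent in $(\alpha,2)$, the series is at most $C/n$. By (\ref{potterbound}), $(b_k/b_n)^2\le Ck/n$. Thus $\V(\|S_k\|>b_n)\le Ck/n$, which is trivially true for $n<k$ as well. Lemma \ref{potter} with $Y=S_k$ gives (\ref{moment}).

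\emph{Step 3: the drift.} Let $\|q\|\le1$, and suppose that $\beta:=G_n\ip q\rho\ge0$. For $g(x)=\arctan\ip qx$,
\[
g(x+z)-g(x)\ge\frac{\ip q{\rho(z)}}{1+\ip qx^2}-5\kappa^2(z).
\]
Since $G_n\kappa^2\le C$ by (\ref{moment}), we get $n(T_ng-g)\ge\frac\beta2(1-\kappa)-C$. Evaluate at $S_k/b_n$, use (\ref{small}), and sum over $k<n$. This gives $\pi/2\ge\frac{49}{100}\beta-C$. So $G_n\ip q\rho$ is bounded above, uniformly in $n$ and $q$. It is bounded below because $-G_n\ip q\rho\le G_n\ip{-q}\rho$. Finally, if $\|f\|_2\le1$ and $f$ has linear part $q$, then $|f-\ip q\rho|\le2\kappa^2$.
\end{proof}

\subsection{L\'evy--Khintchine representation and the necessity of (C)}\label{sec:LK}

\begin{theorem}\label{shorttime}
Assume (\ref{small}), and let $p\in[1,2]$ with $p>\alpha$. Then
\[
\lim_{t\downarrow0}\ \sup_{n,\,1\le k\le tn}\ \sup_{\|f\|_p\le1}\Big|\frac nk\Eh[f(S_k/b_n)]-G_nf\Big|=0.
\]
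\end{theorem}

\begin{proof}
By (\ref{trunc}) and (\ref{moment}), it suffices to treat $f\in\cD_r$ for fixed $r$. Let $s\in(0,r/2]$ and $x\in B_s$. The function $z\mapsto f(x+z)-f(x)-f(z)$ vanishes on $B_{r/2}$ and is bounded by $2s$. Hence
\begin{equation}\label{local}
|n(T_nf-f)-G_nf|\le C_rs\qquad\text{on }B_s.
\end{equation}
For $j\le tn$, where $t\le1$, put $F_j=|T_n^jf-f-\frac jnG_nf|$ and $H_j=T_n^j\psi_{s/4}$. Since $\kappa\le\sqrt t+\kappa^2/\sqrt t$, Lemma \ref{apriori} gives $F_j\le\omega:=C_r\sqrt t$ on $B$. It also gives $H_j(0)\le Cs^{-2}j/n$. If $t$ is small in terms of $s$, then $H_j\ge1-H_j(0)\ge1/2$ outside $B_s$. We claim that
\[
F_j\le C_rs\,j/n+2\omega H_j\qquad\text{on }B.
\]
Outside $B_s$ this follows from $F_j\le\omega$. On $B_s$ it follows by induction, because (\ref{local}) gives $F_{j+1}\le T_nF_j+C_rs/n$ there. At the origin we obtain $\frac nkF_k(0)\le C_rs+C_r's^{-2}\sqrt t$. Let $t\to0$ and then $s\to0$.
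\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Assume (CLT). Lemma \ref{apriori} gives (A1). Put
\[
\mathbb F[\phi]=\lim_n\Eh[\phi(S_n/b_n)],\qquad P_t\phi(x)=\mathbb F[\phi(x+t^{1/\alpha}\,\cdot)].
\]
If $k_n/n\to t>0$, then $b_{k_n}/b_n\to t^{1/\alpha}$. So (CLT) gives $T_n^{k_n}\phi(x)\to P_t\phi(x)$, uniformly in $x\in B$ and $\phi\in\cU$. It follows that $P_{t+s}=P_tP_s$.

Let $\tilde\zeta$ be the coordinate process on the c\`adl\`ag paths $[0,1]\to B$ that start at $0$. Consider a bounded Lipschitz function of consecutive increments $\tilde\zeta_{t_i}-\tilde\zeta_{t_{i-1}}$. Define its expectation $\Et$ by applying the functional $\phi\mapsto P_{t_i-t_{i-1}}\phi(0)$ in the $i$th variable, beginning with the last one. By the semigroup property, refining the partition does not change the value. Thus $\tilde\zeta$ is a nonlinear L\'evy process with $\Et[\phi(x+\tilde\zeta_t)]=P_t\phi(x)$. The scaling property is built into the definition of $P_t$.

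For fixed $t>0$ and $k=\lfloor nt\rfloor$, we have $\frac nk\Eh[f(S_k/b_n)]\to t^{-1}\Et[f(\tilde\zeta_t)]$, uniformly in $\|f\|_p\le1$. Theorem \ref{shorttime} therefore gives
\[
\lim_{t\downarrow0}\limsup_{n\to\infty}\sup_{\|f\|_p\le1}\big|G_nf-t^{-1}\Et[f(\tilde\zeta_t)]\big|=0.
\]
So $G_n$ is uniformly Cauchy on this ball. This proves (C) and (\ref{LK}).
\end{proof}

\subsection{Connection to the nonlocal equation}\label{sec:PIDE}

We return to the setting of (C) and (\ref{smooth}), with $p>\alpha$.

\begin{definition}\label{visc}
Let $u:[0,1]\times B\to\R$ be bounded, uniformly continuous and Lipschitz in $x$ uniformly in $t$, with $u(0,\cdot)=\phi$. We call $u$ a viscosity solution of (\ref{PIDE}) if the following holds for all $(\bar t,\bar x)\in(0,1]\times B$, $g\in C^1[0,1]$ and $f\in\cT_p$. If $u(t,x)-g(t)-f(x-\bar x)$ has a global maximum (resp.\ minimum) at $(\bar t,\bar x)$, then $g'(\bar t)\le Gf$ (resp.\ $g'(\bar t)\ge Gf$).
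\end{definition}

We use the Borwein--Preiss principle in the form of \cite[Theorem 2.5.2]{BZ}. Let $\Phi$ be continuous and bounded above on a complete metric space. Let $\varrho(\xi,\xi')\ge0$ be continuous and vanish on the diagonal, and suppose that $\varrho(\xi,\xi')\to0$ forces $\mathrm{dist}(\xi,\xi')\to0$. Given $\varepsilon>0$ and weights $\nu_i>0$, there are points $\xi_i$ such that $\Phi-\sum_i\nu_i\varrho(\cdot,\xi_i)$ attains its maximum, and this maximum is at least $\sup\Phi-\varepsilon$.

\medskip
\begin{proof}[End of the proof of Theorem \ref{main}(ii)]
\emph{Existence.} The function $u(t,x)=P_t\phi(x)$ has the required regularity, since $\Et[\kappa(\tilde\zeta_s)]\to0$ as $s\to0$. At a maximum point as in the definition,
\[
u(\bar t,\bar x)=\Et[u(\bar t-s,\bar x+\tilde\zeta_s)]\le u(\bar t,\bar x)+g(\bar t-s)-g(\bar t)+\Et[f(\tilde\zeta_s)].
\]
Divide by $s$ and use (\ref{LK}). At a minimum point the inequality is reversed.

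\emph{Uniqueness.} Let $u,v$ be solutions, and suppose that $m=\sup(u-v-ct)>0$ for some $c>0$. Put
\[
\Phi(t,s,x,y)=u(t,x)-v(s,y)-ct-\lambda\big(\|x-y\|^p+|t-s|^2\big).
\]
By uniform continuity, we can fix $\lambda$ so large that $\Phi<m/2$ whenever $ts=0$. Apply the principle with
\[
\varrho=|t-t'|^2+\kappa^p(x-x')+|s-s'|^2+\kappa^p(y-y')
\]
and with weights of sum $\nu$. Write the perturbation as $\Pi_1(t,x)+\Pi_2(s,y)$. We obtain a maximum point $(\bar t,\bar s,\bar x,\bar y)$ of $\Phi-\Pi_1-\Pi_2$ with value above $m/2$, so $\bar t,\bar s>0$.

Put $u_1=u-\Pi_1$, $v_1=v+\Pi_2$, $\beta=2\lambda(\bar t-\bar s)$, and
\begin{align*}
U(z)&=\sup_t\big[u_1(t,\bar x+z)-u_1(\bar t,\bar x)-(c+\beta)(t-\bar t)-2\lambda(t-\bar t)^2\big],\\
W(z)&=\inf_s\big[v_1(s,\bar y+z)-v_1(\bar s,\bar y)-\beta(s-\bar s)+2\lambda(s-\bar s)^2\big].
\end{align*}
These functions are bounded and Lipschitz. Maximality and (\ref{taylor}) give
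\[
U(z)-W(z')\le\lambda\ip{q_{\bar x-\bar y}}{z-z'}+\lambda D\|z-z'\|^p.
\]
As $U(0)\ge0\ge W(0)$, both values are zero. Lemma \ref{insert} yields $f\in\cT_p$ with $U\le f\le W$.

By (\ref{onestep}), the spatial increments of $\Pi_1$ at $\bar x$ and of $\Pi_2$ at $\bar y$ are bounded above by functions $f_1,f_2$ with $\|f_i\|_p\le C_D\nu$. Also $|\partial_t\Pi_1|,|\partial_s\Pi_2|\le2\nu$. Test $u$ with spatial part $f+f_1$, and test $v$ with spatial part $f-f_2$. Since $G$ is sublinear,
\[
c+\beta-2\nu\le Gf+C_DK\nu,\qquad\beta+2\nu\ge Gf-C_DK\nu.
\]
For small $\nu$ this contradicts $c>0$. Hence $u\le v$, and likewise $v\le u$.

\emph{Symmetry.} If $G$ is invariant under reflection, then $u(t,-x)$ solves (\ref{PIDE}) with datum $\phi(-\,\cdot)$. Uniqueness at $x=0$ gives $\Et[\phi(\tilde\zeta_t)]=\Et[\phi(-\tilde\zeta_t)]$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section $B$ has no martingale type $p>\alpha$. Both parts use the martingales $(M_k)_{k\le N}$, $N=2^J$, of Lemma \ref{holder}. We extend them by $M_k=0$ for $k<0$ and $M_k=M_N$ for $k>N$.

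\subsection{Divergence for the uncertainty set $\cL$}

Suppose, for a contradiction, that (C) holds with $G=G_\cL$ and that $\{S_n/b_n\}$ is stochastically bounded.

\begin{lemma}\label{bellman}
There are a convex $1$-Lipschitz function $v$ on $B$ and a constant $C_0$ with $|v-\|\cdot\||\le3$, such that $\Delta_x(z):=v(x+z)+v(x-z)-2v(x)$ satisfies
\begin{equation}\label{dini}
\int_0^1\Delta_x(s\theta)\frac{ds}{s^{1+\alpha}}\le C_0,\qquad x\in B,\ \|\theta\|=1.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $b_n$ by $Rb_n$ preserves (C) and multiplies $G$ by $R^{-\alpha}$. By Lemmas \ref{extension} and \ref{potter}, we may therefore assume that
\[
\Eh[\kappa(S_k/b_n)]+n\V(\|Z_1\|>b_n)\le1/4\qquad\text{for all }k\le n.
\]
Fix $n$, and put $\bar T\phi(x)=\Eh[\phi(x+\rho(Z_1/b_n))]$. This operator acts on all Lipschitz functions and preserves convexity. If $0\le\phi\le1$, then $|\bar T\phi-T_n\phi|\le\V(\|Z_1\|>b_n)$. So for $k\le n$ the function $H_k=\bar T^k\kappa$ satisfies $H_k(0)\le1/4$, and $H_k(x)\ge3/4$ when $\|x\|\ge1$.

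Let $w_k=\bar T^k\|\cdot\|$ and $m=\max_{k\le n}w_k(0)\le n$. Then $|w_k-\|\cdot\||\le m$. We have $w_k\le2+\frac43mH_k$ on $B_2$. For $\|x\|\ge1$ this is immediate, and for $\|x\|<1$ it follows by induction on $k$. At $x=0$ it gives $m\le2+m/3$, that is, $m\le3$.

The average $v_n=\frac1n\sum_{k<n}w_k$ is convex, $1$-Lipschitz and within $3$ of the norm. By sublinearity, $\bar Tv_n\le v_n+3/n$. Fix $x$ and a subgradient $q$ of $v_n$ at $x$. The function $\beta(z)=v_n(x+z)-v_n(x)-\ip qz$ is nonnegative and $2$-Lipschitz. Since $\ip q\rho\in2\cD_1$,
\[
G_n(\beta\circ\rho)\le3+G_n\ip{-q}\rho\le C,
\]
with $C$ independent of $n$ and $x$.

For fixed $r\in(0,1)$, the functions $(\beta\circ\rho)\psi_{r/2}$ all lie in one multiple of $\cD_{r/2}$. So (C) gives $G((\beta\circ\rho)\psi_{r/2})\le C+1$ for $n\ge n(r)$ and all $x$. In (\ref{GL}) take $\mu$ supported on $\{\theta,-\theta\}$. We obtain
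\[
\int_r^1\big(v_n(x+s\theta)+v_n(x-s\theta)-2v_n(x)\big)\frac{ds}{s^{1+\alpha}}\le C_0,\qquad n\ge n(r),
\]
with $C_0$ independent of $r$, $x$ and $\theta$. As $B$ is separable, a subsequence of $v_n$ converges pointwise to some $v$. Pass to the limit, and then let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Put $r_j=2^{-j/\alpha}$. Each $\Delta_x$ is convex and even, and hence nondecreasing along rays. So (\ref{dini}) gives
\begin{equation}\label{dini2}
\sum_{j\ge1}2^j\Delta_x(r_j\theta)\le C_1,\qquad x\in B,\ \|\theta\|\le1.
\end{equation}

\emph{Step 1: $B$ has Rademacher type $p_0$ for some $p_0\in(\alpha,2]$.} Otherwise, take $N=2^{J+1}$ and vectors $x_i$ as in Theorem \ref{geometry}(iii). Let $c_1,\dots,c_N$ be independent and symmetric, with $P(|c_i|=r_j)=2^j/N$ for $1\le j\le J$, and $c_i=0$ otherwise. By (\ref{dini2}), $E[v(x+c_ix_i)]\le v(x)+C_1/(2N)$ for every $x$. Hence $E\|\sum c_ix_i\|\le6+C_1/2$. But $\sum|c_i|^\alpha$ has mean $J$ and variance at most $1$, so $E\|\sum c_ix_i\|\to\infty$ as $J\to\infty$. This is a contradiction.

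\emph{Step 2: a different direction at each scale.} Fix $\gamma\in(\alpha,p_0)$. For $\theta\in B$, let $i\ge0$ be the least integer with $r_i\|\theta\|\le1$, so that $2^i\le1\vee2\|\theta\|^\alpha$. Consider the series in (\ref{dini2}) for this $\theta$. The terms with $j>i$ sum to at most $2^iC_1$. Each term with $j\le i$ is at most $2^{j+1}r_j/r_i\le2^{i+1}$, because $\alpha\ge1$. Therefore
\[
\sum_{j\ge1}2^j\Delta_x(r_j\theta)\le C(1+\|\theta\|^\gamma),\qquad x,\theta\in B.
\]
Given $\theta_1,\dots,\theta_J\in B$, apply this to $\Theta=\sum_j\varepsilon_j\theta_j$, with independent symmetric signs. By Jensen's inequality, $E\Delta_x(r_j\Theta)\ge\Delta_x(r_j\theta_j)$. Step 1 then gives
\begin{equation}\label{multi}
\sum_{j=1}^J2^j\Delta_x(r_j\theta_j)\le C\Big(1+\Big(\sum_{j=1}^J\|\theta_j\|^{p_0}\Big)^{\gamma/p_0}\Big).
\end{equation}

\emph{Step 3: testing on a martingale.} Take $M$ and $N=2^J$ from Lemma \ref{holder}. Put $Y_k=112M_k$ and $e_k=E[v(Y_k)]$. By property (c) of that lemma, $e_N-e_0\ge7-6=1$. If $q$ is a subgradient of $v$ at $x$, then $v(x+z)-v(x)-\ip qz\le\Delta_x(z)$. The martingale property therefore gives
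\[
e_{k+m}-e_k\le E[\Delta_{Y_k}(Y_{k+m}-Y_k)].
\]
Let $m_j=N2^{-j}$. Use (\ref{multi}) with $x=Y_k$ and $\theta_j=(Y_{k+m_j}-Y_k)/r_j$. By property (a), $E\|\theta_j\|^2\le(112A)^2$. Taking expectations,
\[
\sum_{j=1}^J2^j(e_{k+m_j}-e_k)\le CJ^{\gamma/p_0}.
\]
Sum over $-N\le k<N$. For each $j$ the sum telescopes to $2^jm_j(e_N-e_0)\ge N$. Hence $J\le2CJ^{\gamma/p_0}$, which is false for large $J$.
\end{proof}

\subsection{A tight counterexample satisfying (A1)}

Let $\cQ$ be a set of centered, finitely supported laws that contains the point mass at $0$. Let $e_\cQ(m)$ be the value of $\Eh[\kappa(m^{-1/\alpha}S_m)]$ when $Z_1$ has distribution $\sup_{P\in\cQ}\int\phi\,dP$. By backward induction,
\begin{equation}\label{control}
e_\cQ(m)=\sup E\big[\kappa\big(m^{-1/\alpha}(Y_1+\dots+Y_m)\big)\big].
\end{equation}
The supremum is over adapted sequences on finite filtered spaces whose conditional laws lie in $\cQ$. If $\cQ$ is finite, these are bounded martingale differences in a fixed finite-dimensional subspace. Then $E\|Y_1+\dots+Y_m\|\le C_\cQ\sqrt m$, and so $e_\cQ(m)\to0$.

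\begin{lemma}\label{block}
For every $\varepsilon>0$ there is a finite set $\cQ$ as above with $\max_me_\cQ(m)=1/100$, such that every $P\in\cQ$ satisfies
\begin{equation}\label{blockbounds}
P(y\ne0)\le\varepsilon,\qquad\sup_{t>0}t^\alpha P(\|y\|>t)\le\varepsilon,\qquad\sup_{\|q\|\le1}\int|\ip qy|^\alpha\,P(dy)\le\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Take $M$ and $N=2^J$ from Lemma \ref{holder}, with $J\ge4$, and put $n=4N$. We run $M$ with a random clock. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ and independent of $\cF_N$, with
\[
P(\xi_k=N2^{-j})=\frac{2^{j+1}}{Jn}\quad(1\le j\le J),\qquad\xi_k=0\text{ otherwise}.
\]
Put $\sigma_k=\xi_1+\dots+\xi_k$ and $Y_k=n^{1/\alpha}(M_{\sigma_k}-M_{\sigma_{k-1}})$. Let $\cQ$ consist of the point mass at $0$ and of all conditional laws of $Y_k$ given $\xi_1,\dots,\xi_{k-1}$ and $\cF_{\sigma_{k-1}\wedge N}$. These laws are centered, and $P(y\ne0)\le1/J$.

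Put $s_j=n2^{-j}t^{-\alpha}$. Properties (a) and (b) of Lemma \ref{holder} give
\begin{align*}
t^\alpha P(\|y\|>t)&\le\frac2J\sum_{j=1}^Js_j^{-1}\big(1\wedge A^2s_j^{2/\alpha}\big)\le\frac CJ,\\
\int|\ip qy|^\alpha\,P(dy)&\le\frac2J\sum_{j=1}^J(N2^{-j})^{\alpha/2-1}\le\frac CJ.
\end{align*}
Both sums are dominated by geometric series, since $\alpha<2$. So (\ref{blockbounds}) holds for large $J$.

The variable $\sigma_n/N$ has mean $2$ and variance at most $2/J$. Hence $P(\sigma_n\ge N)\ge1/2$, and property (c) gives $e_\cQ(n)\ge1/32$. Finally, dilate all laws in $\cQ$ by a factor $c\in[0,1]$, which preserves (\ref{blockbounds}). The resulting value of $\max_me_\cQ(m)$ is $C_\cQ$-Lipschitz in $c$ and vanishes at $c=0$. So it equals $1/100$ for some $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Put $\varepsilon_i=2^{-i}/200$ and $m_0=1$. Given $m_{i-1}$, take $\cQ_i$ from Lemma \ref{block} with $\varepsilon=\varepsilon_i/m_{i-1}$, and write $e_i=e_{\cQ_i}$. Then $e_i(m)\le\varepsilon_i$ for $m\le m_{i-1}$. Choose $m_i>m_{i-1}$ so that $\sum_{l\le i}e_l(m)\le\varepsilon_i$ for all $m\ge m_i$. Let $\cP=\bigcup_i\cQ_i$. This set is tight, because each $\cQ_i$ is carried by a finite set and $\sup_{P\in\cQ_i}P(y\ne0)\to0$.

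In (\ref{control}), sort the steps according to the first $\cQ_i$ that contains their conditional law. Since $\kappa$ is subadditive,
\[
\sup_ie_i\le e_\cP\le\sum_ie_i.
\]
It follows that $e_\cP(m_i)\le2\varepsilon_i\to0$. On the other hand, $e_i$ equals $1/100$ at some point beyond $m_{i-1}$, so $\limsup_me_\cP(m)\ge1/100$. Thus $e_\cP(m)$ diverges. For $m_{i-1}\le m\le m_i$ we also have $e_\cP(m)\le\varepsilon_{i-1}+\frac1{100}+\varepsilon_i\le\frac1{50}$. So (\ref{small}) holds with $R=1$, and Lemma \ref{apriori} gives (A1).

It remains to check (C). If $f\in\cD_r$ has linear part $q$, then
\[
|f(z)-\ip qz|\le(2+|\ip qz|^\alpha)\one_{\{\|z\|>r\}}.
\]
Let $P\in\cQ_i$. As $P$ is centered, (\ref{blockbounds}) gives
\[
m\Big|\int f(m^{-1/\alpha}y)\,P(dy)\Big|\le(2r^{-\alpha}+1)\varepsilon_i\qquad\text{for all }m.
\]
For fixed $i$ and $r$, the left side vanishes when $m$ is large. Hence $G_m\to0$ uniformly on $\cD_r$.
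\end{proof}

\appendix
\section{Appendix}

\subsection{A consequence of regular variation}

Let $0<\delta<\alpha<\gamma$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give a constant $C_*$ with
\begin{equation}\label{potterbound}
b_m/b_n\le C_*\max\big((m/n)^{1/\delta},(m/n)^{1/\gamma}\big),\qquad m,n\ge1.
\end{equation}

\begin{lemma}\label{potter}
Let $R>0$ and $A\ge1$, and suppose that $\V(\|Y\|>Rb_m)\le A/m$ for all $m$. Then, for all $n$ and all $t>0$,
\[
\V(\|Y\|>tb_n)\le\frac{CA}n\max(t^{-\delta},t^{-\gamma}),\qquad\Eh\big[\|Y/b_n\|^\gamma\wedge\|Y/b_n\|^\delta\big]\le\frac{CA}n.
\]
Here $C$ depends only on $R$, $\delta$, $\gamma$ and the sequence $(b_n)$.
\end{lemma}

\begin{proof}
Put $s=\min((t/C_*R)^\delta,(t/C_*R)^\gamma)$. If $sn\ge1$, then $m=\lfloor sn\rfloor$ satisfies $Rb_m\le tb_n$, so $\V(\|Y\|>tb_n)\le2A/(sn)$. If $sn<1$, this bound is trivial. That proves the first estimate.

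Let $\omega(t)=t^\gamma\wedge t^\delta$. A bounded function $\phi\le\omega(\|\cdot\|)$ satisfies
\[
\phi(z)\le\omega(2^{-L})+\sum_{|j|\le L}\omega(2^{j+1})\one_{\{\|z\|>2^j\}}
\]
for all large $L$. Apply the first estimate with exponents $\delta'\in(\delta,\alpha)$ and $\gamma'\in(\alpha,\gamma)$, sum over $j$, and let $L\to\infty$.
\end{proof}

\subsection{Martingales in spaces without martingale type $p>\alpha$}

\begin{lemma}\label{holder}
Let $\alpha\in[1,2)$, and suppose that $B$ has no martingale type $p>\alpha$. There is $A<\infty$ such that, for infinitely many $J$ and $N=2^J$, some martingale $(M_k,\cF_k)_{k\le N}$ satisfies, for $k\le l$ and $\|q\|\le1$:
\begin{description}
\item[(a)] $E[\|M_l-M_k\|^2\mid\cF_k]\le A^2((l-k)/N)^{2/\alpha}$;
\item[(b)] $E[\ip q{M_l-M_k}^2\mid\cF_k]\le(l-k)N^{-2/\alpha}$;
\item[(c)] $P(\|M_N\|>1/4)\ge1/4$.
\end{description}
\end{lemma}

\begin{proof}
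Call a martingale admissible if $E[\|d_k\|^2\mid\cF_{k-1}]\le1$ for all $k$. Let $a_N\le N$ be the supremum of $\|M_N\|_{L^2}$ over admissible martingales. This sequence is nondecreasing. Conditioning on the atoms of $\cF_k$ gives $E[\|M_l-M_k\|^2\mid\cF_k]\le a_{l-k}^2$. Grouping the steps into blocks then gives $a_{NL}\le a_Na_L$.

If $a_N<N^{1/\alpha}$ for one $N$, it follows that $a_m\le Cm^{1/r}$ for all $m$, with some $r\in(\alpha,2]$. Theorem \ref{geometry}(ii) excludes this. So $a_N\ge N^{1/\alpha}$ for all $N$.

Put $c_J=2^{-J/\alpha}a_{2^J}\ge1$. There is $A'$ such that $\max_{i\le J}c_i\le A'c_J$ for infinitely many $J$. Indeed, take every $J$ if the sequence is bounded, and its record times otherwise. For such $J$ and $N=2^J$, monotonicity gives
\begin{equation}\label{am}
a_m\le2A'(m/N)^{1/\alpha}a_N,\qquad m\le N.
\end{equation}
Take $J$ so large that $\sqrt N\le a_N/8$. Choose an admissible $M'$ with $\|M'_N\|_{L^2}\ge\frac78a_N$, and let $\tau$ be the first $k$ with $\|M'_k\|>a_N/4$. Since $E\max_k\|d_k\|^2\le N$,
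\[
\tfrac78a_N\le\|M'_{\tau\wedge N}\|_{L^2}+\|M'_N-M'_{\tau\wedge N}\|_{L^2}\le\tfrac14a_N+\sqrt N+a_NP(\tau\le N)^{1/2}.
\]
Hence $P(\tau\le N)\ge1/4$. Put $M_k=M'_{k\wedge\tau}/a_N$. Then (c) holds, and (a) follows from (\ref{am}). Property (b) follows from $a_N\ge N^{1/\alpha}$ and the orthogonality of real martingale differences.
\end{proof}

\end{document}
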